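\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathcal{Z}}
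\newcommand{\W}{\mathcal{W}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\bh}{\mathcal{B}(\mathcal{H})}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\ran}{\mathscr{R}}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Logmodular algebras and nest algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A unital subalgebra $\mathcal{A}$ of a von Neumann algebra $\mathcal{M}$ is logmodular if the operators $a^*a$, with $a,a^{-1}\in\mathcal{A}$, are norm dense in the positive invertible elements of $\mathcal{M}$. Bhat and Kumar proved that the $\mathcal{A}$-invariant projections of $\mathcal{M}$ commute, and form a nest if $\mathcal{M}$ is a factor. We show that, on a separable Hilbert space, the weak$^*$ closed algebra generated by $\mathcal{A}$ and $\mathcal{M}'$ is a nest subalgebra of the commutant of the center of $\mathcal{M}$. For a factor it is therefore a nest algebra. We also show that every norm closed logmodular subalgebra of $\mathcal{B}(\mathcal{H})$ contains all compact operators in the nest algebra of its lattice. Consequently, for separable $\mathcal{H}$, the weak$^*$ closed logmodular subalgebras of $\mathcal{B}(\mathcal{H})$ are exactly the nest algebras. This removes the reflexivity hypothesis from a result of Bhat and Kumar, and extends a recent theorem of Jia and Ji from factorization to logmodularity.
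\end{abstract}

\keywords{Logmodular algebra, factorization, nest algebra, reflexivity, transitive algebra}
\subjclass[2020]{Primary: 47L35. Secondary: 47L30, 47A15, 46K50}

\maketitle

\section{Introduction}

By Cholesky's theorem, every positive definite matrix is of the form $a^*a$ with $a$ and $a^{-1}$ upper triangular. In finite dimensions this property characterizes triangularity. As conjectured by Paulsen and Raghupathi \cite{PaRa} and proved by Juschenko \cite{Ju}, a subalgebra of $M_n$ which supplies such a factor for every positive definite matrix is the full algebra of block upper triangular matrices in some orthonormal basis.

On an infinite dimensional Hilbert space $\h$, the role of block upper triangular matrices is played by nest algebras, and one has to distinguish exact from approximate factorization. Larson \cite{La} showed that the algebra of a complete nest on a separable space has {\em factorization} precisely when the nest is countable. The approximate property, called {\em logmodularity}, was introduced by Hoffman \cite{Ho} for function algebras and by Blecher and Labuschagne \cite{BlLa} for subalgebras of general $C^*$-algebras. It holds for Arveson's finite maximal subdiagonal algebras \cite{Ar}, and the similarity theorem \cite{Da1} shows that it holds for {\em every} nest algebra on a separable space. So the natural infinite dimensional form of Juschenko's theorem would say that nest algebras are the only weak$^*$ closed logmodular subalgebras of $\bh$.

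Bhat and Kumar \cite{BhKu} proved the corresponding statement about lattices. If $\A$ is logmodular in a von Neumann algebra $\M$, then the $\A$-invariant projections in $\M$ commute, and they are totally ordered when $\M$ is a factor. This identifies the logmodular subalgebras of $\bh$ which are assumed to be reflexive, but gives no information about, say, a transitive one. They asked whether reflexivity is automatic for weakly closed algebras with factorization. Jia and Ji \cite{JiJi} recently showed that it is, and that a one-sided exact property called partial factorization suffices. Their argument compares the point spectra of two operators intertwined by an exact factorization, and it uses that the lattice is atomic. For a logmodular algebra there is no exact intertwining, and the lattice may be continuous.

In this article we settle the logmodular case, in a form which applies to every von Neumann algebra $\M$ on a separable Hilbert space. The lattice studied in \cite{BhKu} is the invariant subspace lattice of the weak$^*$ closed algebra generated by $\A$ and $\M'$, and we determine this algebra itself (Theorem \ref{main}). If $\M$ is a factor, it is a nest algebra. For $\M=\bh$ we prove more, without assuming separability or any kind of weak closedness: a norm closed logmodular algebra contains every compact operator of the nest algebra of its lattice (Theorem \ref{compact}). The infinite dimensional form of Juschenko's theorem follows, and it extends to type I von Neumann algebras for subalgebras containing the center. The conclusion for transitive algebras cannot be expected on general grounds, as a proper strongly closed transitive algebra has recently been announced \cite{OA}.

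The proof shows that the normal part of any functional annihilating a logmodular subalgebra of $\bh$ is a quasinilpotent trace class operator. Logmodularity enters through one inequality for invariant subspaces (Lemma \ref{estimate}), which is stable under strong limits and so survives disintegration. The strategy of changing the inner product and watching an invariant subspace move is already present in \cite{BhKu}. Invariant subspaces of representations with a singular summand are used in \cite{JiJi}, there together with a version of Lomonosov's inequality \cite{Lo2}; Proposition \ref{quasinilpotent} takes the place of that step here. Our proofs do not rely on the results of \cite{BhKu} or \cite{JiJi}.

\section{Definitions, examples and main results}

Hilbert spaces are complex, and inner products are linear in the first variable. Subspaces are closed, and algebras are norm closed and contain the identity. We write $P_E$ for the projection onto a subspace $E$, $p^\perp$ for $1-p$, $\ran(x)$ for the range of $x$, and $\xi\eta^*$ for the operator $\chi\mapsto\langle\chi,\eta\rangle\xi$. A projection $p$ is {\em invariant} under $x$ if $p^\perp xp=0$.

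Let $\M\subseteq\bh$ be a von Neumann algebra. For a subalgebra $\A$ of $\M$, we denote by $\Lat_\M\A$ the set of projections in $\M$ invariant under $\A$, and by $\A^{-1}$ the group of invertible elements $a\in\A$ with $a^{-1}\in\A$. For a set $\E$ of projections in $\M$, we denote by $\Alg_\M\E$ the algebra of elements of $\M$ leaving each member of $\E$ invariant. The subscript is dropped when $\M=\bh$. A {\em nest} is a totally ordered set of projections; it is {\em complete} if it contains $0,1$ and is closed under arbitrary joins and meets. If $\E$ is a nest, then $\Alg\E$ is a {\em nest algebra} and $\Alg_\M\E$ is a {\em nest subalgebra} of $\M$. The algebra $\A$ is {\em $\M$-reflexive} if $\A=\Alg_\M\Lat_\M\A$. A subalgebra of $\bh$ is {\em transitive} if its only invariant projections are $0$ and $1$.

\begin{definition}
A subalgebra $\A$ of $\M$ is {\em logmodular} in $\M$ if $\{a^*a;\ a\in\A^{-1}\}$ is norm dense in the set of positive invertible elements of $\M$. It has {\em factorization} in $\M$ if the two sets coincide.
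\end{definition}

\begin{example}\label{nests are logmodular}
(Nest algebras) The following consequence of the similarity theorem is known. Let $\E$ be a complete nest on a separable space $\h$, and let $y$ be positive and invertible. Davidson's theorem \cite{Da1} states that a dimension preserving order isomorphism between two such nests is implemented, for any $\epsilon>0$, by an invertible operator $u+k$ with $u$ unitary and $\|k\|<\epsilon$. Apply it to the isomorphism $y^{1/2}\ran(p)\mapsto\ran(p)$, $p\in\E$. Then $a=(u+k)y^{1/2}$ maps each $\ran(p)$ onto itself, and $\|a^*a-y\|\leq(2\epsilon+\epsilon^2)\|y\|$. Hence $\Alg\E$ is logmodular in $\bh$.
\end{example}

\begin{example}\label{subdiagonal}
(Subdiagonal algebras) The Hardy algebra $H^\infty(\T)$ has factorization in $L^\infty(\T)$. More generally, let $G$ be a countable group with a two-sided invariant total order, and let $\M$ be its group von Neumann algebra. The weak$^*$ closed span $\A$ of the unitaries $\lambda_g$, $g\geq e$, has factorization in $\M$ (Theorem 4.2.1, \cite{Ar}). For the free group $G=\mathbb{F}_2$, the algebra $\M$ is a II$_1$ factor and $\A\cap\A^*=\C$. In this case, as noted in \cite{BhKu}, $\A$ is not a nest subalgebra of $\M$.
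\end{example}

Thus a weak$^*$ closed logmodular algebra need not be a nest subalgebra. Our first main result says that it always becomes one after the commutant is adjoined.

\begin{theorem}\label{main}
Let $\M$ be a von Neumann algebra on a separable Hilbert space, with center $\Z$, and let $\A$ be logmodular in $\M$. Then there is a nest $\E\subseteq\Lat_\M\A$ such that
\[
\overline{\Span}^{\,w^*}\{ax';\ a\in\A,\ x'\in\M'\}=\Z'\cap\Alg\E.
\]
In particular, if $\M$ is a factor, then the weak$^*$ closed algebra generated by $\A$ and $\M'$ is a nest algebra.
\end{theorem}

The second concerns $\M=\bh$, where no weak$^*$ closure has to be taken to reach the compact operators.

\begin{theorem}\label{compact}
Let $\h$ be any Hilbert space, and let $\A$ be a (norm closed) logmodular subalgebra of $\bh$. Then $\Lat\A$ is a nest, and $\A$ contains every compact operator in $\Alg\Lat\A$. Consequently $\A$ is weak$^*$ dense in the nest algebra $\Alg\Lat\A$.
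\end{theorem}

Both theorems are proved in Section 3. We first record some consequences. The case $\LL=\C$ of the following corollary contains the main theorem of \cite{BhKu}.

\begin{corollary}\label{lattice}
Let $\A,\M,\Z,\E$ be as in Theorem \ref{main}, and let $\LL$ be a Hilbert space. Every projection $P\in\M\vt\B(\LL)$ invariant under $\A\otimes1$ is invariant under $\Alg_\M\E\otimes1$, and its matrix entries lie in the abelian von Neumann algebra $(\E\cup\Z)''$. In particular, $\Lat_\M\A$ is commutative and $\Alg_\M\Lat_\M\A=\Alg_\M\E$. If $\M$ is a factor, then $\Lat_\M\A$ is a nest.
\end{corollary}
\begin{proof}
As $P$ commutes with $\M'\otimes1$, it is invariant under $(\Z'\cap\Alg\E)\otimes1$ by Theorem \ref{main}. The algebra $\Z'\cap\Alg\E$ contains $\Alg_\M\E$. It also contains the von Neumann algebra $(\E\cup\Z)'$, so $P$ commutes with $(\E\cup\Z)'\otimes 1$. If $\M$ is a factor, then $\Lat_\M\A=\Lat\Alg\E$, which is the completion of $\E$ (see \cite{Da}).
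\end{proof}

So an $\M$-reflexive logmodular algebra is a nest subalgebra, whether or not $\M$ is a factor. Next, Theorem \ref{compact}, Example \ref{nests are logmodular} and Larson's theorem quoted in the introduction (Theorem 4.7, \cite{La}) give the following characterization. Its second statement, for algebras closed in the weak operator topology, is due to Jia and Ji \cite{JiJi}.

\begin{corollary}\label{characterization}
Let $\h$ be separable, and let $\A$ be a weak$^*$ closed subalgebra of $\bh$. Then $\A$ is logmodular if and only if it is a nest algebra. It has factorization if and only if it is the algebra of a countable complete nest.
\end{corollary}

\begin{corollary}\label{transitive}
A transitive logmodular subalgebra of $\bh$ contains all compact operators.
\end{corollary}

\section{Proof of the main results}

We begin with the observation that logmodularity does not depend on the choice of an equivalent inner product.

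\begin{lemma}\label{similarity}
If $\A$ is logmodular in $\M$ and $x\in\M$ is invertible, then $x\A x^{-1}$ is logmodular in $\M$.
\end{lemma}
\begin{proof}
Let $y\in\M$ be positive and invertible. Choose $a_n,b_n\in\A^{-1}$ with $a_n^*a_n\to x^*yx$ and $b_n^*b_n\to x^*x$. The sequence $d_n=b_n^{-1}a_n\in\A^{-1}$ is bounded, so
\[
d_n^*x^*xd_n=d_n^*(x^*x-b_n^*b_n)d_n+a_n^*a_n\to x^*yx.
\]
This says that $(xd_nx^{-1})^*(xd_nx^{-1})\to y$.
\end{proof}

The next lemma is the only other place where logmodularity is used. The operator to be factored in its proof is a discontinuous function of a compression of the invariant projection.

\begin{lemma}\label{estimate}
There is an absolute constant $C$ with the following property. Let $\A$ be logmodular in a von Neumann algebra $\M\subseteq\bh$. Let $\pi:\M\to\B(\K)$ be a unital $*$-representation, not necessarily normal, and let $V:\h\to\K$ be an isometry with $\pi(x)V=Vx$ for $x\in\M$. Let $E\subseteq\K$ be invariant under $\pi(\A)$, and set
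\[
P=P_E,\qquad q=VV^*,\qquad h=V^*PV.
\]
If $h\in\M$, then for all $c\in(0,1)$, $t>0$ and $\zeta\in E$,
\begin{equation}\label{key}
c\,\|\pi(h-c)\zeta\|^2\leq C\left(t\|\zeta\|^2+t^{-3}\|P(q-c)\zeta\|^2\right).
\end{equation}
\end{lemma}
\begin{proof}
We write $O(t)$ for a scalar, vector or operator of norm at most an absolute constant times $t$. Let $\|\zeta\|=1$, and put $b=h-c$, $J=q-c$ and $\delta=\|PJ\zeta\|$. Note that $\|b\|,\|J\|\leq1$ and that $J$ commutes with $\pi(\M)$. It is enough to show that
\begin{equation}\label{reduced}
c\|\pi(b)\zeta\|^2=O(t)\quad\text{whenever } 0<t\leq 1/4\text{ and }\delta\leq t^2.
\end{equation}
Indeed, for arbitrary $t>0$ put $t'=\max(t,\delta^{1/2})\leq t+t^{-3}\delta^2$. If $t'\leq1/4$, we apply \eqref{reduced} to $t'$, and otherwise $c\|\pi(b)\zeta\|^2\leq1\leq4t'$.

Consider the self-adjoint operator $W=PJ|_E$ on $E$. For $\chi\in E$ we have $V^*W\chi=hV^*\chi-cV^*\chi=bV^*\chi$, and this intertwining relation extends to bounded Borel functions of $W$ and $b$. With the convention $\sgn0=1$, the self-adjoint unitaries $\sigma=\sgn W$ and $s=\sgn b\in\M$ therefore satisfy
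\begin{equation}\label{intertwine}
V^*W\chi=bV^*\chi,\qquad V^*\sigma\chi=sV^*\chi\qquad(\chi\in E).
\end{equation}
Let $k=s(1-b^2)^{1/2}$, a self-adjoint contraction in $\M$. By logmodularity there is $a\in\A^{-1}$ with
\[
\|a^*a-(1+tk)\|\leq t^2.
\]
In particular $\|a\|,\|a^{-1}\|\leq2$. From now on let $\chi=\pi(a^{-1})\zeta\in E$. Since $P\pi(a^*)=P\pi(a^*)P$, we get
\[
P\pi(a^*a)J\chi=P\pi(a^*)PJ\zeta=O(t^2),
\]
and hence $W\chi+tP\pi(k)J\chi=O(t^2)$. This shows that $W\chi=O(t)$. Taking the inner product with $\sigma\chi\in E$ and using $\langle W\chi,\sigma\chi\rangle=\langle|W|\chi,\chi\rangle\geq0$, we also get
\begin{equation}\label{upper}
\re\langle\pi(k)J\chi,\sigma\chi\rangle\leq O(t).
\end{equation}

We now bound the same quantity from below. Put $\xi=V^*\chi$, $\eta=q^\perp\chi$ and $\eta'=q^\perp\sigma\chi$. By \eqref{intertwine}, $\sigma\chi=Vs\xi+\eta'$, and since $\sigma$ and $s$ are unitary, $\|\eta'\|=\|\eta\|$. Also $J\chi=(1-c)V\xi-c\eta$. Using $sk\geq1-b^2$ and $k^2=1-b^2$, we obtain
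\begin{align*}
\re\langle\pi(k)J\chi,\sigma\chi\rangle
&=(1-c)\langle sk\xi,\xi\rangle-c\re\langle\pi(k)\eta,\eta'\rangle\\
&\geq(1-c)\left(\|\xi\|^2-\|b\xi\|^2\right)-\frac c2\left(\|\pi(k)\eta\|^2+\|\eta\|^2\right)\\
&=\langle W\chi,\chi\rangle-(1-c)\|b\xi\|^2+\frac c2\|\pi(b)\eta\|^2.
\end{align*}
Here $\langle W\chi,\chi\rangle=O(t)$, and $b\xi=V^*W\chi=O(t)$. So \eqref{upper} yields
\begin{equation}\label{chi}
c\|\pi(b)\chi\|^2=c\|b\xi\|^2+c\|\pi(b)\eta\|^2=O(t).
\end{equation}

It remains to return from $\chi$ to $\zeta$. We have $P^\perp\pi(a)P=0$ and $P\pi((a^*)^{-1})P^\perp=0$, while $a-(a^*)^{-1}=(a^*)^{-1}(a^*a-1)=O(t)$. Hence $\pi(a)P-P\pi(a)=O(t)$, and compressing by $V$ gives $ab-ba=O(t)$. Thus $\pi(b)\zeta=\pi(a)\pi(b)\chi+O(t)$, and \eqref{reduced} follows from \eqref{chi}.
\end{proof}

We next study the consequences of \eqref{key} for representations of $\bh$. Up to unitary equivalence, every unital $*$-representation of $\bh$ has the form
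\begin{equation}\label{representation}
\pi(x)=(x\otimes1)\oplus\pi_0(x)\quad\text{on}\quad\K=(\h\otimes\LL)\oplus\K_0,
\end{equation}
where $\pi_0$ vanishes on the compact operators. Fix such a representation. For $v\in\LL$, define $V_v:\h\to\K$ by $V_v\xi=\xi\otimes v$. Call an operator on $\K$ {\em admissible} if it equals $\pi(x)((1\otimes z)\oplus\alpha)$ for some invertible $x\in\bh$, some invertible $z\in\B(\LL)$ and some scalar $\alpha\neq0$. The admissible operators form a group.

\begin{definition}
A subspace $E\subseteq\K$ is {\em rigid} if, for every admissible $S$ and every unit vector $v\in\LL$, the inequality \eqref{key} holds (for all $c,t,\zeta$) with $SE$ in place of $E$ and with $V=V_v$.
\end{definition}

If $S=\pi(x)((1\otimes z)\oplus\alpha)$ and $E$ is invariant under $\pi(\A)$, then $SE$ is invariant under $\pi(x\A x^{-1})$. So by Lemmas \ref{similarity} and \ref{estimate}, {\em if $\A$ is logmodular in $\bh$, then every $\pi(\A)$-invariant subspace is rigid.}

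For the next two lemmas, fix unit vectors $e\in\h$ and $v\in\LL$, and write
\begin{equation}\label{notation}
f=ee^*,\quad q=V_vV_v^*,\quad\xi=e\otimes v,\quad Q_+=\pi(f)q^\perp,\quad Q_-=\pi(f)^\perp q,\quad Q=Q_++Q_-.
\end{equation}
The projections $\pi(f)$ and $q$ commute, and their product is the projection onto $\C\xi$. The ranges of $Q_+$ and $Q_-$ are $e\otimes v^\perp$ and $e^\perp\otimes v$ respectively.

\begin{lemma}\label{gap}
For each $\gamma>0$ there is $\delta>0$ such that every rigid subspace $E$ with $\gamma\leq\|P_E\xi\|^2\leq1-\gamma$ satisfies $\|QP_E\xi\|\geq\delta$.
\end{lemma}
\begin{proof}
Otherwise there are rigid subspaces $E_n$, with projections $P_n$, such that $\|P_n\xi\|^2\to c\in(0,1)$ and $QP_n\xi\to0$. Put $\eta_n=\pi(f)^\perp q^\perp P_n\xi$. Then
\[
P_n\xi=c\xi+\eta_n+o(1),\qquad\|\eta_n\|^2\to c-c^2>0.
\]
For $\mu\in\{1,2\}$, let $x_\mu=\mu f+f^\perp$, let $P_{n,\mu}$ be the projection onto $\pi(x_\mu)E_n$, and let $h_{n,\mu}=V_v^*P_{n,\mu}V_v$. The vectors
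\begin{align*}
\zeta_{n,\mu}&=\pi(x_\mu)P_n\xi=\mu c\xi+\eta_n+o(1),\\
\zeta'_{n,\mu}&=\pi(x_\mu^{-1})P_n^\perp\xi=\mu^{-1}(1-c)\xi-\eta_n+o(1)
\end{align*}
lie in the range and the kernel of $P_{n,\mu}$ respectively. With $c_\mu=\mu^2c/(1-c+\mu^2c)$, a direct computation gives $(q-c_\mu)\zeta_{n,\mu}=c_\mu\zeta'_{n,\mu}+o(1)$. Hence $P_{n,\mu}(q-c_\mu)\zeta_{n,\mu}\to0$. Letting first $n\to\infty$ and then $t\to0$ in \eqref{key}, we get $\pi(h_{n,\mu}-c_\mu)\zeta_{n,\mu}\to0$. After applying $q^\perp$, this becomes
\begin{equation}\label{eigen}
\pi(h_{n,\mu}-c_\mu)\eta_n\to0\qquad(\mu=1,2).
\end{equation}

On the other hand, let $u\in\h$ be orthogonal to $e$. Since $\pi(x_2)\geq1$ and $\pi(x_2)$ fixes $V_vu$, we have $\dist(V_vu,\pi(x_2)E_n)\geq\dist(V_vu,E_n)$, that is, $\langle h_{n,2}u,u\rangle\leq\langle h_{n,1}u,u\rangle$. Thus $f^\perp h_{n,2}f^\perp\leq f^\perp h_{n,1}f^\perp$. As $\eta_n=\pi(f^\perp)\eta_n$, it follows that
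\[
\langle\pi(h_{n,2})\eta_n,\eta_n\rangle\leq\langle\pi(h_{n,1})\eta_n,\eta_n\rangle.
\]
By \eqref{eigen} we conclude that $c_2\leq c_1$. This is a contradiction, since $c_2=4c/(1+3c)>c=c_1$.
\end{proof}

For $n\geq1$, consider the positive admissible operator
\[
G_n=\pi(nf+f^\perp)(n^{-1}q+q^\perp)=nQ_++n^{-1}Q_-+Q^\perp.
\]

\begin{lemma}\label{weakly null}
For any subspace $E\subseteq\K$, the sequence $QP_{G_nE}\,\xi$ converges weakly to $0$.
\end{lemma}
\begin{proof}
Let $\zeta_n=P_{G_nE}\,\xi$, and let $\theta$ be the weak limit of a subsequence of $\{Q_-\zeta_n\}$. The vector $n^{-1}G_n^{-1}\zeta_n$ belongs to $E$ and differs from $Q_-\zeta_n$ by at most $1/n$ in norm. Hence $\theta\in E\cap\ran(Q_-)$, and so $\theta\in G_nE$ for every $n$. Therefore
\[
\langle Q_-\zeta_n,\theta\rangle=\langle\zeta_n,\theta\rangle=\langle\xi,\theta\rangle=0,
\]
which forces $\theta=0$. Thus $Q_-\zeta_n\to0$ weakly. Now $\xi-\zeta_n$ is the projection of $\xi$ onto $(G_nE)^\perp=G_n^{-1}E^\perp$. The same argument, with $E^\perp,G_n^{-1},Q_+$ in place of $E,G_n,Q_-$, shows that $Q_+\zeta_n=-Q_+(\xi-\zeta_n)\to0$ weakly.
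\end{proof}

For $\zeta,\zeta'\in\K$, let $T_{\zeta,\zeta'}$ be the trace class operator on $\h$ determined by
\[
\tr(kT_{\zeta,\zeta'})=\langle\pi(k)\zeta,\zeta'\rangle\quad\text{for all compact }k\in\bh.
\]

\begin{proposition}\label{quasinilpotent}
If $E\subseteq\K$ is rigid, $\zeta\in E$ and $\zeta'\in E^\perp$, then $T_{\zeta,\zeta'}$ is quasinilpotent.
\end{proposition}
\begin{proof}
Write the components of $\zeta$ and $\zeta'$ in $\h\otimes\LL$ as $\sum_i\zeta_i\otimes v_i$ and $\sum_i\zeta_i'\otimes v_i$, with $\{v_i\}$ orthonormal. Then $T_{\zeta,\zeta'}^*=\sum_i\zeta_i'\zeta_i^*$. Assume that this compact operator is not quasinilpotent, so that it has a unit eigenvector $e$ with eigenvalue $\lambda\neq0$. For $w=\sum_i\langle\zeta_i,e\rangle v_i$ we have
\[
\pi(ee^*)\zeta=e\otimes w,\qquad V_w^*\zeta'=\sum_i\langle e,\zeta_i\rangle\zeta_i'=\lambda e.
\]
In particular $w\neq0$. Put $v=w/\|w\|$ and adopt the notation \eqref{notation}. After multiplying $\zeta$ and $\zeta'$ by non-zero scalars, we have $\pi(f)\zeta=\xi=q\zeta'$. Hence
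\begin{equation}\label{normalized}
\langle\zeta,\xi\rangle=\langle\zeta',\xi\rangle=1,\qquad Q_+\zeta=0,\qquad Q_-\zeta'=0.
\end{equation}

Fix orthonormal bases of $\h$ and $\LL$ containing $e$ and $v$. For finite rank projections $p\geq f$ and $r\geq vv^*$ which are diagonal in these bases, set
\[
R_{p,r}=\big((2-p)\otimes(2-r)\big)\oplus1.
\]
These operators are admissible, because $\pi_0(2-p)=2$. They commute with one another and with $\pi(f)$ and $q$, they fix $\xi$, and $R_{p,r}\geq1$. Moreover $R_{p,r}\to1$ strongly as $p$ and $r$ increase to $1$, and
\begin{equation}\label{finite rank}
\big(R_{p,r}^{-1}-\tfrac12\big)Q\ \text{ has finite rank.}
\end{equation}
Let $\mathcal{G}$ be the set of all finite products $S$ of such operators, including the empty product, which satisfy $\|S\zeta\|<2\|\zeta\|$.

For $S\in\mathcal{G}$ and $n\geq1$, let $P_{S,n}$ be the projection onto the rigid subspace $G_nSE$. This subspace contains $G_nS\zeta$ and is orthogonal to $G_n^{-1}S^{-1}\zeta'$. By \eqref{normalized}, both vectors have inner product $1$ with $\xi$, and their norms are at most $2\|\zeta\|$ and $\|\zeta'\|$ respectively. It follows that
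\[
\gamma\leq\|P_{S,n}\xi\|^2\leq1-\gamma,\qquad\text{where }\gamma=\min\left\{(2\|\zeta\|)^{-2},\|\zeta'\|^{-2}\right\}.
\]
The vector $\chi_{S,n}=P_{S,n}\xi/\|P_{S,n}\xi\|^2$ has the least norm among the vectors of $G_nSE$ whose inner product with $\xi$ is $1$. By Lemma \ref{gap}, there is $\delta>0$, independent of $S$ and $n$, such that $\|Q\chi_{S,n}\|\geq\delta$. Define
\[
\beta(S)=\limsup_{n}\|\chi_{S,n}\|^2\leq1/\gamma.
\]

Given $S\in\mathcal{G}$, we can choose $R=R_{p,r}$ with $RS\in\mathcal{G}$, because $R_{p,r}\to1$ strongly. Write $\chi_n=\chi_{RS,n}$. By Lemma \ref{weakly null}, $Q\chi_n\to0$ weakly, so \eqref{finite rank} gives $R^{-1}Q\chi_n=\frac12Q\chi_n+o(1)$ in norm. The vector $R^{-1}\chi_n$ lies in $G_nSE$ and has inner product $1$ with $\xi$. Therefore
\begin{align*}
\|\chi_{S,n}\|^2\leq\|R^{-1}\chi_n\|^2&\leq\|Q^\perp\chi_n\|^2+\tfrac14\|Q\chi_n\|^2+o(1)\\
&\leq\|\chi_n\|^2-\tfrac34\delta^2+o(1).
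\end{align*}
Thus $\beta(RS)\geq\beta(S)+\frac34\delta^2$. This step can be repeated indefinitely, which contradicts the bound $\beta\leq1/\gamma$.
\end{proof}

To pass from quasinilpotence to compact operators in the algebra, we use three classical facts.
\begin{enumerate}
\item[(F1)] A quasinilpotent trace class operator has trace zero (Lidskii's theorem; see Chapter 3 of \cite{Da}).
\item[(F2)] If $\A$ is a transitive algebra of operators, not necessarily closed, and $k\neq0$ is compact, then $ak$ has eigenvalue $1$ for some $a\in\A$ (Lomonosov \cite{Lo1}; Lemma 8.22, \cite{RaRo}).
\item[(F3)] Let $\F$ be a complete nest, and for $p\in\F$ let $p_-=\vee\{p'\in\F;\ p'<p\}$. The operators $\xi\eta^*$ with $\xi\in\ran(p)$ and $\eta\in\ran(p_-^\perp)$ for some $p\in\F$ span a weak$^*$ dense subspace of $\Alg\F$ (Erdos \cite{Er}; Chapter 3 of \cite{Da}).
\end{enumerate}
The first step of the following proof is the trace argument familiar from the study of linear spaces of nilpotent matrices \cite{MaOmRa}.

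\begin{lemma}\label{algebraic}
Let $\A$ be a subalgebra of $\bh$, and let $\TT$ be a linear space of quasinilpotent trace class operators with $\A\TT\subseteq\TT$. Suppose that $\A$ contains every compact operator $k$ such that $\tr(kT)=0$ for all $T\in\TT$. Then $\Lat\A$ is a nest, and $\A$ contains every compact operator in $\Alg\Lat\A$.
\end{lemma}
\begin{proof}
By (F1), $\tr(T^2)=0$ for $T\in\TT$. Polarization gives $\tr(TT')=0$ for all $T,T'\in\TT$, and hence $\TT\subseteq\A$.

Let $p\in\Lat\A$, $\xi\in\ran(p)$ and $\eta\in\ran(p^\perp)$. Then $\tr(\xi\eta^*T)=\langle T\xi,\eta\rangle=0$ for all $T\in\TT$, so $\xi\eta^*\in\A$. Suppose $p'\in\Lat\A$ is not below $p$. Choose $\chi\in\ran(p')$ with $\eta=p^\perp\chi\neq0$. Then $\|\eta\|^2\xi=\xi\eta^*\chi\in\ran(p')$ for every $\xi\in\ran(p)$, so $p\leq p'$. Thus $\Lat\A$ is a complete nest.

Suppose now that $g=p-p_-\neq0$. The compression $a\mapsto gag$ is multiplicative and contractive on $\A$. Its image is transitive on $\ran(g)$, since there is no invariant projection strictly between $p_-$ and $p$. For $a\in\A$ and $T\in\TT$, the operator $(gag)(gTg)$ is the compression of the quasinilpotent element $aT$ of $\A$, and so it is quasinilpotent. By (F2), $gTg=0$. Hence $p_-^\perp Tp=0$ for all $T\in\TT$, and this holds trivially when $p=p_-$.

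It follows that $\tr(xT)=0$ for each rank one operator $x$ described in (F3), and hence for each $x\in\Alg\Lat\A$. If $x$ is compact, the hypothesis gives $x\in\A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
For each bounded linear functional $\varphi$ on $\bh$ which vanishes on $\A$, let $T_\varphi$ be the trace class operator with $\varphi(k)=\tr(kT_\varphi)$ for compact $k$. These operators form a linear space $\TT$. If $a\in\A$, then $x\mapsto\varphi(xa)$ also vanishes on $\A$, so $aT_\varphi\in\TT$. By the Hahn--Banach theorem, a compact operator $k$ with $\tr(kT)=0$ for all $T\in\TT$ belongs to $\A$.

Every such $\varphi$ can be written as $\varphi(x)=\langle\pi(x)\zeta,\zeta'\rangle$ for some representation $\pi$ of the form \eqref{representation}. The subspace $E=\overline{\pi(\A)\zeta}$ is invariant under $\pi(\A)$, hence rigid. It contains $\zeta$ and is orthogonal to $\zeta'$. So $T_\varphi=T_{\zeta,\zeta'}$ is quasinilpotent by Proposition \ref{quasinilpotent}. The theorem now follows from Lemma \ref{algebraic} and (F3).
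\end{proof}

We turn to general von Neumann algebras. All Hilbert spaces in the rest of this section are separable. Since we shall disintegrate, we need a formula for the nest which can be applied in all fibers at once. For a self-adjoint operator $h$, let $h_{>c}$ and $h_{\geq c}$ denote its spectral projections for the intervals $(c,\infty)$ and $[c,\infty)$.

\begin{lemma}\label{formula}
Let $P$ be a projection on $\h\otimes\LL$, let $\rho$ be a faithful normal state on $\B(\LL)$, and put $h=(\id\otimes\rho)(P)$. Suppose that the subspace $E=\ran(P)\otimes\ell^2$ of $\h\otimes(\LL\otimes\ell^2)$ is rigid for the representation $x\mapsto x\otimes1$. Then
\[
\{x\in\bh;\ P^\perp(x\otimes1)P=0\}=\Alg\{h_{>d};\ d\in\Q\}.
\]
\end{lemma}
\begin{proof}
Denote the weak$^*$ closed algebra on the left by $\A$, and let $\TT=\{T_{\zeta,\zeta'};\ \zeta\in E,\ \zeta'\in E^\perp\}$. This is a linear space because $\ell^2\oplus\ell^2\cong\ell^2$. Clearly $\A\TT\subseteq\TT$, and $x\in\A$ if and only if $\tr(xT)=0$ for all $T\in\TT$. By Proposition \ref{quasinilpotent}, Lemma \ref{algebraic} and (F3), $\F=\Lat\A$ is a complete nest and $\A=\Alg\F$. In particular $P$ commutes with $\F'\otimes1$, and so $h\in\F''\subseteq\F'$.

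Fix $p\in\F$. Let $r$ be the projection onto the closed span of the vectors $(\eta^*\otimes1)\zeta\in\LL$, where $\eta\in\ran(p^\perp)$ and $\zeta\in\ran(P)$. Since $p\bh p^\perp\subseteq\A$, we have
\begin{equation}\label{sandwich}
p\otimes r\leq(p\otimes1)P,\qquad(p^\perp\otimes1)P\leq p^\perp\otimes r.
\end{equation}
With $c=\rho(r)$, this gives $hp\geq cp$ and $hp^\perp\leq cp^\perp$, whence
\begin{equation}\label{between}
h_{>c}\leq p\leq h_{\geq c}.
\end{equation}
Let $g=h_{\geq c}-h_{>c}\in\F''$. When the inequalities \eqref{sandwich} are multiplied by $g\otimes1$, the two sides of each have the same image under the faithful map $\id\otimes\rho$, and so they are equal. Thus $(g\otimes1)P=g\otimes r$. As $g\otimes1$ commutes with $P$, it follows that $g\bh g\subseteq\A$. So $p$ commutes with $g\bh g$, and $pg\in\{0,g\}$. By \eqref{between}, $p$ is one of the two projections
\[
h_{>c}=\vee\{h_{>d};\ d\in\Q,\ d>c\},\qquad h_{\geq c}=\wedge\{h_{>d};\ d\in\Q,\ d<c\}.
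\]
Since $p\in\F$ was arbitrary, $\Alg\{h_{>d};\ d\in\Q\}\subseteq\A$.

Conversely, fix $d\in\Q$. By \eqref{between}, $h_{>d}$ is comparable with every member of $\F$. Let $p_1$ be the largest member of $\F$ below it and $p_2$ the smallest member above it. No member of $\F$ lies strictly between $p_1$ and $p_2$, so $(p_2-p_1)\bh(p_2-p_1)\subseteq\F'$. As $h_{>d}\in\F''$, it must equal $p_1$ or $p_2$. Hence $h_{>d}\in\F$, which proves the other inclusion.
\end{proof}

\begin{proposition}\label{disintegration}
Let $\A$ be logmodular in a von Neumann algebra $\M\subseteq\bh$, and let $P\in\M\vt\B(\LL)$ be a projection invariant under $\A\otimes1$. Then there is a nest $\E$ in $\M$ such that
\[
\{x\in\M;\ P^\perp(x\otimes1)P=0\}=\Alg_\M\E.
\]
\end{proposition}
\begin{proof}
Choose a faithful normal state $\rho$ on $\B(\LL)$, and put $h=(\id\otimes\rho)(P)\in\M$ and $\E=\{h_{>d};\ d\in\Q\}$. Let $\M_0$ be a separable unital $C^*$-subalgebra which is weak$^*$ dense in $\M$. Disintegrate $\h=\int^\oplus\h_\omega\,d\omega$ over a maximal abelian von Neumann subalgebra of $\M'$. The identity representation of $\M_0$ becomes $\int^\oplus\pi_\omega\,d\omega$, with $\pi_\omega$ irreducible for almost every $\omega$ (Theorem 8.5.2, \cite{Di}). Write $\widetilde\LL=\LL\otimes\ell^2$ and $\widetilde P=P\otimes1$. All operators in $\M\vt\B(\widetilde\LL)$ are decomposable on $\int^\oplus\h_\omega\otimes\widetilde\LL\,d\omega$. We claim that the range of $\widetilde P(\omega)=P(\omega)\otimes1$ is rigid for almost every $\omega$.

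Let $S=x\otimes z$, with $x\in\M$ and $z\in\B(\widetilde\LL)$ invertible. The projection onto $S\ran(\widetilde P)$ is
\begin{equation}\label{projection}
P_S=S\widetilde P\,\big(\widetilde PS^*S\widetilde P+\widetilde P^\perp\big)^{-1}\widetilde PS^*\in\M\vt\B(\widetilde\LL),
\end{equation}
and it is invariant under $x\A x^{-1}\otimes1$. For a unit vector $v\in\widetilde\LL$, the operator $h_{S,v}=V_v^*P_SV_v$ belongs to $\M$. So Lemmas \ref{similarity} and \ref{estimate} give, for $c\in(0,1)$ and $t>0$,
\begin{equation}\label{operator form}
c\,P_S(h_{S,v}\otimes1-c)^2P_S\leq C\Big(tP_S+t^{-3}\big(P_S(1\otimes vv^*-c)P_S\big)^2\Big).
\end{equation}
For any countable set of choices of $(x,z,v,c,t)$, the relations \eqref{projection} and \eqref{operator form} hold in almost every fiber for all these choices simultaneously. We take $c,t$ rational, and $v$ in a countable dense subset of the unit sphere. We take $x=\exp(b)\exp(ib')$, with $b,b'$ in a countable dense subset of the self-adjoint part of $\M_0$. We choose $z$ in the same way from a separable unital irreducible $C^*$-algebra on $\widetilde\LL$.

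By polar decomposition, every invertible operator on a Hilbert space has the form $\exp(b)\exp(ib')$ with $b,b'$ bounded and self-adjoint. Hence, if $\pi_\omega$ is irreducible, Kaplansky's density theorem shows that every admissible operator on $\h_\omega\otimes\widetilde\LL$ is the $*$-strong limit of a sequence of our operators $\pi_\omega(x)\otimes z$, which is bounded and has bounded inverses. Along such a sequence the projections \eqref{projection} converge strongly. Both sides of \eqref{operator form} are also continuous in $v,c,t$. So \eqref{operator form} holds in the fiber for all admissible $S$ and all $v,c,t$. This proves the claim.

Now Lemma \ref{formula} applies in almost every fiber, where $h(\omega)=(\id\otimes\rho)(P(\omega))$ and $h_{>d}(\omega)=h(\omega)_{>d}$ for all $d\in\Q$. For $x\in\M$, it shows that $P(\omega)$ is invariant under $x(\omega)\otimes1$ almost everywhere if and only if each $h_{>d}(\omega)$ is invariant under $x(\omega)$ almost everywhere. This is the required equality.
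\end{proof}

The last lemma is a matricial variant of the description, due to Gilfeather and Larson \cite{GiLa}, of the invariant projections of a nest subalgebra.

\begin{lemma}\label{center}
Let $\E$ be a nest in a von Neumann algebra $\M\subseteq\bh$ with center $\Z$. If a projection $P\in\M\vt\B(\LL)$ is invariant under $\Alg_\M\E\otimes1$, then it is invariant under $(\Z'\cap\Alg\E)\otimes1$.
\end{lemma}
\begin{proof}
We abbreviate $x\otimes1$ to $x$ for $x\in\bh$, and assume that $0,1\in\E$. Note that $P$ commutes with $\M'$ and with $\M\cap\E'$, in particular with $\E$. For $p\in\E$, let $z_p$ be the projection onto the closed span of $\M p^\perp\ran(P)$. It commutes with $\M$ and $\M'$, and hence with $(\M\cup\M')''=\Z'$. The projections $z_p$ decrease as $p$ increases, so all the projections $p$ and $z_p$ commute with one another.

Since $p\M p^\perp\subseteq\Alg_\M\E$, we have $pz_p\leq P$. Since $p^\perp P\leq z_p$, we have $P\leq p\vee z_p$. Thus
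\[
P_0:=\bigvee_{p\in\E}pz_p\ \leq\ P\ \leq\ P_1:=\bigwedge_{p\in\E}(p\vee z_p),
\]
and both $P_0$ and $P_1$ are invariant under $\Z'\cap\Alg\E$. The projection $g=P_1-P_0$ commutes with $P$, with $\M'$, and with all $p$ and $z_p$. From $gpz_p=0=gp^\perp z_p^\perp$ we get $gp=gz_p^\perp$. So for $x\in\M$ and $p\in\E$,
\[
p\,gxg=gz_p^\perp xg=gxz_p^\perp g=gxg\,p.
\]
Consequently $gxg$ does not change when $x$ is replaced by $\sum_i(p_i-p_{i-1})x(p_i-p_{i-1})$, where $0=p_0<\dots<p_m=1$ is a finite subnest of $\E$. Taking a weak$^*$ cluster point along the finite subnests, we find $x_0\in\M\cap\E'$ with $gxg=gx_0g$. Hence $gxg$ commutes with $P$, and so does $gxx'g=gxg\,x'$ for $x'\in\M'$. The products $xx'$ span a weak$^*$ dense subspace of $\Z'$, so $gyg$ commutes with $P$ for all $y\in\Z'$. Finally, if $y\in\Z'\cap\Alg\E$, the invariance of $P_0$ and $P_1$ gives $P^\perp yP=P^\perp gygP=0$.
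\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\W$ be the weak$^*$ closed span of $\A\M'$, which is an algebra. Let $\Lambda$ be the set of projections on $\h\otimes\ell^2$ invariant under $\W\otimes1$. These are exactly the projections in $\M\vt\B(\ell^2)$ invariant under $\A\otimes1$. Choose a strongly dense sequence $\{P_j\}$ in $\Lambda$, and apply Proposition \ref{disintegration} to $P=\oplus_jP_j$ on $\h\otimes(\oplus_j\ell^2)$. We obtain a nest $\E$ in $\M$ such that $\A\subseteq\Alg_\M\E$ and every $P_j$ is invariant under $\Alg_\M\E\otimes1$. The first property gives $\E\subseteq\Lat_\M\A$ and $\W\subseteq\Z'\cap\Alg\E$. By the second property, density and Lemma \ref{center}, every member of $\Lambda$ is invariant under $(\Z'\cap\Alg\E)\otimes1$.

Let $\varphi$ be a normal functional on $\bh$ vanishing on $\W$, and write $\varphi(x)=\langle(x\otimes1)\zeta,\zeta'\rangle$ with $\zeta,\zeta'\in\h\otimes\ell^2$. The closure of $(\W\otimes1)\zeta$ contains $\zeta$ and is orthogonal to $\zeta'$, and its projection belongs to $\Lambda$. So $\varphi$ vanishes on $\Z'\cap\Alg\E$. By the Hahn--Banach theorem, $\W=\Z'\cap\Alg\E$.
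\end{proof}

\section{Reflexivity of logmodular algebras}

Corollary \ref{characterization} says that reflexivity is automatic for weak$^*$ closed logmodular subalgebras of a type I factor. In this section we extend this to type I algebras with center, and show that none of the hypotheses can be omitted.

\begin{theorem}\label{type I}
Let $\M$ be a type I von Neumann algebra with separable predual, and let $\A$ be a weak$^*$ closed subalgebra of $\M$. The following are equivalent:
\begin{enumerate}
\item $\A$ is logmodular in $\M$ and contains the center of $\M$.
\item $\A$ is a nest subalgebra of $\M$.
\end{enumerate}
In this case $\A$ is $\M$-reflexive.
\end{theorem}
\begin{proof}
Both conditions are preserved by $*$-isomorphisms. So we may assume that $\M$ is a countable direct sum of algebras $L^\infty(\Omega_n)\vt\B(\h_n)$ acting on $L^2(\Omega_n)\otimes\h_n$, with $\Omega_n$ a standard measure space and $\h_n$ separable. Then $\M'=\Z$ and $\Z'=\M$. If (1) holds, the weak$^*$ closed span of $\A\M'$ is $\A$ itself, and Theorem \ref{main} gives (2).

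Conversely, let $\A=\Alg_\M\E$ for a nest $\E$. Clearly $\A$ contains $\Z$ and is $\M$-reflexive. Replacing $\E$ by a strongly dense subset, we may assume it countable. Choose Borel representatives of its elements; then $\E(\omega)$ is a nest for almost every $\omega$. Let $y\in\M$ with $y\geq\alpha>0$, choose a Borel representative of $y$, and let $0<\epsilon<\alpha/2$. Consider the triples $(\omega,a,b)$ such that
\[
a,b\in\Alg\E(\omega),\qquad ab=ba=1,\qquad\|a^*a-y(\omega)\|\leq\epsilon.
\]
These conditions bound $\|a\|$ and $\|b\|$ independently of $\omega$ and $n$. For each $n$ they define a Borel set, when balls of $\B(\h_n)$ carry the $*$-strong topology. By Example \ref{nests are logmodular}, almost every $\omega$ occurs in such a triple. The measurable selection theorem (Theorem A.16, \cite{Ta}) now provides $a\in\A^{-1}$ with $\|a^*a-y\|\leq\epsilon$.
\end{proof}

By Example \ref{subdiagonal}, the implication from (1) to (2) fails if $\A$ is not required to contain the center, and it fails in a II$_1$ factor. The next example shows that weak$^*$ closedness is also needed, even for algebras with factorization in $\bh$. So the conclusion of Theorem \ref{compact} cannot be improved to $\A=\Alg\Lat\A$.

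\begin{example}\label{norm closed}
There is a surjective unital $*$-homomorphism $\theta:\ell^\infty(\N)\to L^\infty(\T)$. Indeed, the power set of $\N$ contains a free Boolean algebra on continuum many generators, which maps onto the measure algebra of $\T$. This map extends to the whole power set by Sikorski's extension theorem (see \cite{Ko}), and the extension induces $\theta$.

Let $\A_0=\theta^{-1}(H^\infty(\T))$, a proper subalgebra of $\ell^\infty(\N)$. If $d\in\ell^\infty(\N)$ is invertible, there is a bounded real function $\psi$ on $\T$ such that $\exp(i\psi)\theta(|d|)$ is invertible in $H^\infty(\T)$. Lift $\psi$ to a real sequence $\phi\in\ell^\infty(\N)$. Then $d'=\exp(i\phi)|d|$ belongs to $\A_0^{-1}$, and $|d'|=|d|$.

Now let $\A$ be the norm closed algebra of upper triangular operators on $\ell^2(\N)$ whose diagonals belong to $\A_0$. By Larson's theorem, a positive invertible operator $y$ equals $b^*b$ with $b$ and $b^{-1}$ upper triangular. Let $d$ be the diagonal of $b$, and choose $d'$ as above. Then $a=d'd^{-1}b\in\A^{-1}$ and $a^*a=y$. So $\A$ has factorization. It contains all strictly upper triangular operators, so $\Alg\Lat\A$ is the algebra of all upper triangular operators, which is strictly larger than $\A$.
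\end{example}

\section{Concluding remarks}

The requirement that the factors be invertible in $\A$ is essential for all our results. Let $\h$ be separable, let $p$ be a projection of infinite rank with $p^\perp$ of rank at least two, and let $\A=\C1+p\bh$. If $u$ is an isometry with range in $\ran(p)$, then every positive operator $y$ equals $a^*a$ with $a=uy^{1/2}\in\A$. So $\A$ has the weak factorization property considered in \cite{BhKu}. But every projection above $p$ is invariant under $\A$, and so $\Lat\A$ is not commutative.

Theorem \ref{compact} identifies the compact operators in a logmodular subalgebra of $\bh$, and hence its weak$^*$ closure. It does not describe the image of the algebra in the Calkin algebra, and Example \ref{norm closed} shows that this image is not determined by the lattice. In the transitive case, Corollary \ref{transitive} reduces the following question to one about subalgebras of the Calkin algebra. We do not know the answer.

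\begin{question}
Let $\h$ be separable. Is there a proper norm closed subalgebra of $\bh$ which is transitive and logmodular?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ar} W.~B. Arveson, {\em Analyticity in operator algebras}, Amer. J. Math. 89 (1967), 578--642.

\bibitem{BhKu} B.~V.~R. Bhat and M. Kumar, {\em Lattices of logmodular algebras}, Publ. Res. Inst. Math. Sci. 60 (2024), 507--537; arXiv:2101.00782.

\bibitem{BlLa} D.~P. Blecher and L.~E. Labuschagne, {\em Logmodularity and isometries of operator algebras}, Trans. Amer. Math. Soc. 355 (2003), 1621--1646.

\bibitem{Da1} K.~R. Davidson, {\em Similarity and compact perturbations of nest algebras}, J. Reine Angew. Math. 348 (1984), 72--87.

\bibitem{Da} K.~R. Davidson, {\em Nest algebras}, Pitman Research Notes in Mathematics 191, Longman, 1988.

\bibitem{Di} J. Dixmier, {\em $C^*$-algebras}, North-Holland, 1977.

\bibitem{Er} J.~A. Erdos, {\em Operators of finite rank in nest algebras}, J. London Math. Soc. 43 (1968), 391--397.

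\bibitem{GiLa} F. Gilfeather and D.~R. Larson, {\em Structure in reflexive subspace lattices}, J. London Math. Soc. (2) 26 (1982), 117--131.

\bibitem{Ho} K. Hoffman, {\em Analytic functions and logmodular Banach algebras}, Acta Math. 108 (1962), 271--317.

\bibitem{JiJi} F. Jia and G. Ji, {\em Partial factorization and reflexivity of operator algebras}, preprint (2026), arXiv:2609.27479.

\bibitem{Ju} K. Juschenko, {\em A description of the logmodular subalgebras in the finite dimensional $C^*$-algebras}, Indiana Univ. Math. J. 60 (2011); arXiv:1003.3123.

\bibitem{Ko} S. Koppelberg, {\em Handbook of Boolean algebras}, Vol. 1, North-Holland, 1989.

\bibitem{La} D.~R. Larson, {\em Nest algebras and similarity transformations}, Ann. of Math. (2) 121 (1985), 409--427.

\bibitem{Lo1} V.~I. Lomonosov, {\em Invariant subspaces for the family of operators which commute with a completely continuous operator}, Funct. Anal. Appl. 7 (1973), 213--214.

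\bibitem{Lo2} V.~I. Lomonosov, {\em An extension of Burnside's theorem to infinite-dimensional spaces}, Israel J. Math. 75 (1991), 329--339.

\bibitem{MaOmRa} B. Mathes, M. Omladi\v{c} and H. Radjavi, {\em Linear spaces of nilpotent matrices}, Linear Algebra Appl. 149 (1991), 215--225.

\bibitem{OA} OpenAI, {\em Backward intertwiners and a transitive commutant}, preprint (2026), github.com/openai/math.

\bibitem{PaRa} V.~I. Paulsen and M. Raghupathi, {\em Representations of logmodular algebras}, Trans. Amer. Math. Soc. 363 (2011), 2627--2640.

\bibitem{RaRo} H. Radjavi and P. Rosenthal, {\em Invariant subspaces}, 2nd ed., Dover, 2003.

\bibitem{Ta} M. Takesaki, {\em Theory of operator algebras I}, Springer, 1979.

\end{thebibliography}

\end{document}
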